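# The maximal reach of $e^-e^-\to q\,q\,\bar q\,\bar q$ as a test of the left-right electroweak model

Claude

*Autonomous unpublished manuscript*

**Abstract**

The left-right model predicts the lepton number violating reaction $e^-e^-\to qq\bar q\bar q$. Numerical studies found that a 1.5 TeV collider running on the $\Delta_R^{--}$ resonance is sensitive to $M_{W_R}\simeq1.5$ TeV. We calculate the process analytically for arbitrary neutrino masses and mixings. We derive an upper limit on the number of events that holds for any neutrino spectrum, triplet Higgs mass and luminosity spectrum, and show that it is attained to within 2%. With the same energy, luminosity and 30-event criterion as before, the reach becomes 4.2 TeV, or 5.1 TeV with polarized beams. Three events are expected up to 7.4 TeV, beyond the present LHC limit. We also obtain an exact sum rule for the numbers of $b$-jets.

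## 1 Introduction

In the left-right symmetric model (LRM) [1] the electroweak group is $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$. A Higgs triplet $\Delta_R$ gives masses both to the gauge boson $W_R$ and to the right-handed Majorana neutrinos $N_i$. Parity violation and lepton number violation thus have a common origin, which can be tested in like-sign lepton collisions.

No sign of the model has been seen. ATLAS excludes $W_R$ masses up to 6.4 TeV for neutrinos lighter than 1 TeV [2]. The projected LHC sensitivity ranges from 5 TeV to somewhat above 7 TeV [3]. The doubly charged Higgs may be much lighter, its mass limit being about 1 TeV [4].

Huitu, Maalampi, Pandita, Puolamäki, Raidal and Romanenko [5], following Maalampi and Romanenko [6], proposed $e^-e^-\to qq\bar q\bar q$ as a test below the $W_R$ threshold. For $\sqrt s=1.5$ TeV and 30 events in 3 ab$^{-1}$, they found a reach of about 1 TeV off the $\Delta_R^{--}$ resonance and 1.5 TeV on it. They concluded that the sensitivity grows with the neutrino mass, and that events with no, one and two $b$-jets occur in the ratio $4:4:1$. To our knowledge these remain the best results for this reaction in the LRM.

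Several related problems have been studied. Production of one real $W_R$ was considered in [7], and four-quark final states in other models in [8, 9]. The use of an $e^-e^-$ collider as a factory of narrow doubly charged scalars, with the resonance folded with the beam spectrum, is due to Gunion [10], who treated triplets with no vacuum expectation value. Rodejohann [11] applied this to $\Delta_L^{--}\to W_LW_L$. The decay $\Delta_R^{--}\to W_R^*W_R^*$ was calculated for long-lived particle searches in [12, 13].

Here we determine the largest reach the four-quark reaction can have. Section 2 gives the couplings. In Section 3 we calculate the cross section. In Section 4 we derive the upper limit on the signal, show when it is attained, and give the mass reach. Section 5 is a summary.

## 2 Description of the model

As in [6], we work at tree level, set $v_L=0$, and neglect the $W_L$–$W_R$ mixing and the light-heavy neutrino mixing. External fermions are massless, and we return to the top quark in Section 4.4. The right-handed quark mixing matrix $V$ is an arbitrary unitary matrix. We write $g\equiv g_R$, $M_R\equiv M_{W_R}=gv_R/\sqrt2$ and $M_\Delta\equiv M_{\Delta_R^{--}}$. In numerical examples $g=0.64$.

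Let $\ell=e$ or $\mu$ be the beam lepton, and let $w_i$ be the complex square of its mixing with the neutrino of mass $m_i$. Then
$$
\sum_i|w_i|=1,\qquad m_{\ell\ell}\equiv\sum_iw_im_i=\sqrt2\,h_{\ell\ell}v_R . \tag{1}
$$
The right-handed currents couple with strength $g/\sqrt2$. Up to phases, the $\Delta\ell\ell$ vertex is $2h_{\ell\ell}$ and the $\Delta W_RW_R$ vertex is $\sqrt2g^2v_Rg^{\mu\nu}$.

The same Yukawa couplings fix the width of the triplet Higgs. In units of $M_\Delta$, its width into $\ell\ell$ and its total width are
$$
\gamma_\ell=\frac{|h_{\ell\ell}|^2}{8\pi}=\frac{g^2|m_{\ell\ell}|^2}{32\pi M_R^2},\qquad
\gamma=\frac{g^2\sum_im_i^2}{32\pi M_R^2}+\gamma_{\rm other}\ \ge\ \gamma_\ell . \tag{2}
$$
We use the propagator $(M_\Delta^2-s-is\gamma)^{-1}$, in which $\gamma_{\rm other}\ge0$ may depend on $s$.

In [6] the width was held at $\gamma=0.053$, which by (2) corresponds to three neutrinos of mass $2.1M_R$. At fixed neutrino masses, however, the leptonic width falls as $M_R^{-2}$. The resonance is therefore very narrow when $W_R$ is heavy, and this is the main source of the larger reach.

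## 3 Process $\ell^-\ell^-\to q\,q\,\bar q\,\bar q$ below the $W_R$ threshold

### 3.1 The amplitude

Let $p_{1,2}$ be the momenta of the leptons, $k_{1,2}$ those of the down-type quarks and $q_{1,2}$ those of the up-type antiquarks. Define
$$
Q_a=k_a+q_a,\quad s_a=Q_a^2,\quad t=(p_1-Q_1)^2,\quad u=(p_1-Q_2)^2,\quad \Sigma=s_1+s_2=s+t+u .
$$
The quark currents $J_a^\mu=[k_a|\gamma^\mu|q_a\rangle$ are conserved. Each $W_R$ propagator therefore reduces to $D_a=(M_R^2-s_a-iM_R\Gamma_R)^{-1}$.

Three diagrams contribute for this pairing of the quarks: neutrino exchange in the $t$ and $u$ channels and $\Delta_R^{--}$ exchange in the $s$ channel. Using $2J_1\cdot J_2=\not\!J_1\!\not\!J_2+\not\!J_2\!\not\!J_1$, their sum is
$$
A=\frac{g^4}{4}D_1D_2\,\langle p_2|\not\!J_2\!\not\!J_1F(t)+\not\!J_1\!\not\!J_2F(u)|p_1\rangle , \tag{3}
$$
$$
F(t)=F_N(t)+F_\Delta,\qquad F_N(t)=\sum_i\frac{w_im_i}{m_i^2-t},\qquad F_\Delta=\frac{2m_{\ell\ell}}{M_\Delta^2-s-is\gamma}. \tag{4}
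$$
The relative sign is the one required by gauge invariance. Indeed, $J_a\to Q_a$ turns the spinor product into $-\langle p_2p_1\rangle[tF(t)+uF(u)]$, and at zero width the bracket vanishes in the high-energy limit.

The Fierz identity $\not\!J_a=2(|k_a]\langle q_a|+|q_a\rangle[k_a|)$ gives
$$
A=g^4D_1D_2\,[k_1k_2]\,\big\{\langle p_1q_1\rangle\langle p_2q_2\rangle F(t)-\langle p_1q_2\rangle\langle p_2q_1\rangle F(u)\big\}. \tag{5}
$$
For the triplet contribution the Schouten identity reduces this to
$$
A_\Delta=g^4D_1D_2F_\Delta\,\langle p_1p_2\rangle[k_1k_2]\langle q_1q_2\rangle . \tag{6}
$$

### 3.2 Relations between the flavour channels

The other pairing has the amplitude $A'=-A(k_1\leftrightarrow k_2)$. For down flavours $j_1,j_2$ and up flavours $i_1,i_2$, the amplitudes $A$ and $A'$ carry the factors $V^*_{i_1j_1}V^*_{i_2j_2}$ and $V^*_{i_1j_2}V^*_{i_2j_1}$. Summing over colours and up flavours, unitarity of $V$ gives
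$$
\sum|{\cal M}|^2=9\,(|A|^2+|A'|^2)+6\,\delta_{j_1j_2}\,{\rm Re}\,AA'^* . \tag{7}
$$

The flux factor is $1/2s$ and the identical-particle factor is $1/4$. Both leptons are right-handed with probability $P/4$, where $P=(1+P_1)(1+P_2)$ and $P_{1,2}$ are the beam polarizations. Each ordered pair $(j_1,j_2)$ thus contributes $\sigma_1(1+\epsilon\,\delta_{j_1j_2})$, with
$$
\sigma_1=\frac{9P}{16s}\int d\Phi_4|A|^2,\qquad
\epsilon=\frac{{\rm Re}\int d\Phi_4\,AA'^*}{3\int d\Phi_4|A|^2}. \tag{8}
$$
The Schwarz inequality gives $|\epsilon|\le1/3$, and the total cross section is $\sigma=(9+3\epsilon)\sigma_1$.

Counting primary $b$ quarks, we find
$$
\sigma(0b):\sigma(1b):\sigma(2b)=(4+2\epsilon):4:(1+\epsilon),
$$
and hence
$$
\sigma(0b)=\tfrac12\,\sigma(1b)+2\,\sigma(2b). \tag{9}
$$
This holds at any energy, for any $V$ and any boson and neutrino masses. It survives any flavour-blind cuts that are symmetric in the two quarks.

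The ratio $4:4:1$ of [5] is the case $\epsilon=0$, appropriate when a real $W_R$ singles out one pairing. For a heavy $W_R$, eq. (6) gives $A'_\Delta=A_\Delta$. Then $\epsilon=1/3$ and the ratio is $7:6:2$.

### 3.3 The cross section

We factorize the phase space as
$$
d\Phi_4=\frac{dt}{8\pi s}\,\frac{ds_1}{2\pi}\frac{ds_2}{2\pi}\,d\Phi_2(Q_1)\,d\Phi_2(Q_2)
$$
and use
$$
\int d\Phi_2\,J_a^\mu J_a^{\nu*}=\frac{\Pi_a^{\mu\nu}}{12\pi},\qquad \Pi_a^{\mu\nu}=Q_a^\mu Q_a^\nu-s_ag^{\mu\nu}.
$$
One has $\Pi_a^{\mu\nu}\gamma_\mu\!\not\!p_a\gamma_\nu=\,\not\!v_a$ with $v_a=(s_a-t)Q_a+s_ap_a$. The coefficient of $|F(t)|^2$ is therefore
$$
G(t)=2v_1\cdot v_2=t^2(s-2\Sigma)-2t\Sigma(s-\Sigma)+2s_1s_2(2s-\Sigma). \tag{10}
$$

The interference term is fixed by the case $F=1$, in which the whole expression must equal
$$
4s\,\Pi_1\!\cdot\Pi_2=s(\lambda+12s_1s_2),\qquad\lambda=(s-\Sigma)^2-4s_1s_2 . \tag{11}
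$$
No antisymmetric tensor contributes, since only three momenta are independent. Altogether,
$$
\sigma_1=\frac{Pg^8}{2^{17}\pi^5s^2}\int ds_1\,ds_2\,dt\,|D_1D_2|^2H, \tag{12}
$$
$$
H=G(t)|F(t)|^2+G(u)|F(u)|^2+2\,[tu(s-2\Sigma)+2s_1s_2\Sigma]\,{\rm Re}\,F(t)F(u)^* .
$$
The integration region is $\sqrt{s_1}+\sqrt{s_2}\le\sqrt s$ and $tu\ge s_1s_2$. In it $t$ and $u$ are negative, and $t$ runs over an interval of length $\lambda^{1/2}$ centred at $-(s-\Sigma)/2$.

From now on we take
$$
r=s/M_R^2<1 ,
$$
so that both $W_R$'s are virtual and $\Gamma_R$ can be dropped. We denote by $\sigma_\Delta$ and $\sigma_N$ the cross sections obtained from $F_\Delta$ alone and from $F_N$ alone.

### 3.4 The triplet Higgs contribution

Put $x=s_1/s$, $y=s_2/s$ and $\hat\lambda=\lambda/s^2$. The substitution $x=\xi_1\xi_2$, $y=(1-\xi_1)(1-\xi_2)$ gives $\hat\lambda=(\xi_1-\xi_2)^2$ and
$$
\int dx\,dy\,\hat\lambda^{1/2}(\cdots)=\frac12\int_0^1\!\!\int_0^1d\xi_1d\xi_2\,(\xi_1-\xi_2)^2(\cdots).
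$$
All the integrals we need are then cases of Selberg's formula [14],
$$
\int_0^1\!\!\int_0^1d\xi_1d\xi_2\,x^my^n(\xi_1-\xi_2)^{2k}=\frac{m!\,n!\,(m+k)!\,(n+k)!\,(2k)!}{k!\,(m+n+k+1)!\,(m+n+2k+1)!}. \tag{13}
$$
For $r\to0$ the normalized distribution of events is $20\,\hat\lambda^{1/2}(\hat\lambda+12xy)$. Its moments are
$$
\langle x^my^n\rangle=\frac{120\,m!\,n!\,(m+2)!\,(n+2)!\,[m+n+4+2(m+1)(n+1)]}{(m+n+4)!\,(m+n+5)!}. \tag{14}
$$

Inserting (11) in (12) and eliminating $m_{\ell\ell}$ by (2), we obtain
$$
\sigma_\Delta=\sigma_0(s)\,\frac{\gamma_\ell}{(1-M_\Delta^2/s)^2+\gamma^2}, \tag{15}
$$
$$
\sigma_0(s)=\frac{Pg^6r^3K}{2^{11}\pi^4s}=0.134\ {\rm fb}\times Pr^3K\,\frac{{\rm TeV}^2}{s}. \tag{16}
$$
The function $\sigma_0$ contains no neutrino or Higgs parameter.

The factor $K=(9K_d+K_x)/10$ comes from the $W_R$ propagators. Its direct part is
$$
K_d=\sum_{m,n\ge0}(m+1)(n+1)\langle x^my^n\rangle r^{m+n}=1+\frac35r+\frac{31}{105}r^2+\frac{69}{490}r^3+\dots \tag{17}
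$$
Its exchange part is $K_x=\langle[(1-rx)(1-ry)(1-rx')(1-ry')]^{-1}\rangle$, where $x',y'$ belong to the other pairing. All four variables have mean $3/20$. From $(1-rx)^{-1}\ge e^{rx}$ and the Jensen and Schwarz inequalities,
$$
e^{3r/5}\le K_x\le K_d . \tag{18}
$$
This determines $K$ to better than 0.1% for $r\le1/4$.

Eq. (15) is a Breit–Wigner formula with $\sigma_0=8\pi P\gamma_{4q}/s$, including the factor 2 for identical incoming leptons. Thus
$$
\gamma_{4q}\equiv\frac{\Gamma(\Delta_R^{--}\to qq\bar q\bar q)}{M_\Delta}=\frac{g^6r^3K}{2^{14}\pi^5}. \tag{19}
$$
The formula used in [13] has no exchange term. Restricted to quarks, it gives $9/10$ of (19) as $r\to0$, in agreement with our direct term.

### 3.5 The neutrino contribution

Since $m/(m^2+|t|)\le1/(2\sqrt{|t|})$, eq. (1) implies
$$
|F_N(t)|^2\le\frac1{4|t|}
$$
for every neutrino spectrum. The form $H$ is positive, so $H\le2G(t)|F(t)|^2+2G(u)|F(u)|^2$.

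We use $s_1s_2/|t|\le|u|$ in (10), and the fact that $|t|$ and $|u|$ both have mean $(s-\Sigma)/2$. This gives
$$
\int dt\,H\le\int dt\,\frac{G(t)}{|t|}\le\lambda^{1/2}(s-\Sigma)\Big[\frac{s-2\Sigma}{2}+2\Sigma+2s-\Sigma\Big]=\frac52\,s(s-\Sigma)\lambda^{1/2}.
$$
Further, $(1-rx)(1-ry)\ge1-r$ and $\sigma\le10\sigma_1$, while (13) gives $\int dx\,dy\,\hat\lambda^{1/2}(1-x-y)=1/18$. Hence
$$
\sigma_N\le\kappa\,\sigma_0,\qquad\kappa=\frac{25g^2}{1152\pi}\,\frac{r}{(1-r)^2}\simeq\frac{0.0028\,r}{(1-r)^2}. \tag{20}
$$

## 4 The process as a test of a heavy $W_R$

### 4.1 The upper limit on the number of events

Let $dL/ds$ be any luminosity spectrum supported in $s<M_R^2$. It may include beam spread, radiative tails and a scan over several energies.

The number of events ${\cal N}=\int\sigma\,dL$ is the squared norm of an amplitude linear in $F$. The triangle inequality therefore controls the interference between the two contributions:
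$$
\big|\sqrt{\cal N}-\sqrt{{\cal N}_\Delta}\big|\le\sqrt{{\cal N}_N}\le\Big(\int\kappa\sigma_0\,dL\Big)^{1/2}. \tag{21}
$$

Put $z=M_\Delta^2/s$ and $W=\sigma_0\,dL/d\ln s$. Replacing $\gamma$ by $\gamma_\ell$ can only increase (15). Writing $1/z=1+(1-z)/z$, we get
$$
{\cal N}_\Delta\le\int dz\,\frac{W\gamma_\ell}{(1-z)^2+\gamma_\ell^2}+\int\frac{dz}{z}\,W\,\frac{(1-z)\gamma_\ell}{(1-z)^2+\gamma_\ell^2}.
$$
The first integral is at most $\pi\max W$. The last fraction in the second is at most $1/2$. We arrive at
$$
\boxed{\ \sqrt{\cal N}\le\Big[\pi\max_s\Big(\sigma_0\frac{dL}{d\ln s}\Big)+\frac12\int\sigma_0\,dL\Big]^{1/2}+\Big[\int\kappa\sigma_0\,dL\Big]^{1/2}\ } \tag{22}
$$
The right-hand side depends only on $g$, $M_R$ and the collider. The limit holds for all neutrino masses, mixings and phases, for all $M_\Delta$, and for any additional decay modes of the triplet.

The same steps at fixed energy give
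$$
\sigma\le\sigma_0\big[(2|1-z|)^{-1/2}+\kappa^{1/2}\big]^2 .
$$
For unpolarized beams at 1.5 TeV and $|1-z|\ge1/2$, this is below 0.01 fb once $M_R\ge2.2$ TeV. A much larger reach thus requires the resonance.

### 4.2 Saturation of the limit at the resonance

Let a fraction $f$ of the luminosity $L$ lie in a Gaussian peak at $\sqrt s=M_\Delta$, with relative rms spread $\delta$ in $\sqrt s$. Up to relative corrections of order $\delta$, we may replace $1-z$ by $\ln(s/M_\Delta^2)$ and keep $\sigma_0$ constant across the peak. The standard convolution of a Lorentzian with a Gaussian then gives
$$
{\cal N}_\Delta^{\rm peak}=\sqrt{\frac\pi8}\,\frac{fL}{\delta}\,\sigma_0(M_\Delta^2)\,\rho,\qquad
\rho=\frac{\gamma_\ell}{\gamma}\,e^{w^2}{\rm erfc}\,w,\qquad w=\frac{\gamma}{2\sqrt2\,\delta}. \tag{23}
$$
At $\rho=1$ this is the first term of (22).

One has $\rho\simeq1$ whenever the triplet decays mainly to $\ell\ell$ and is narrower than the beam. We take the other scalars to be too heavy to appear in its decay. The remaining modes proceed through virtual $W_R$'s and are negligible. For example,
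$$
\gamma_{4q}/\gamma_\ell=3.4\times10^{-6}\,r^2KM_\Delta^2/|m_{\ell\ell}|^2 .
$$

As a benchmark we use $\delta=0.2\%$ and $f=0.38$. These values are quoted in [10] for a 500 GeV machine, with bremsstrahlung and beamstrahlung included. They give $\sqrt{\pi/8}\,f/\delta=119$, so the second term in the first bracket of (22) is a correction of about 0.4% at most.

Take $M_\Delta=1.5$ TeV, $M_R=7.5$ TeV, an electron-type neutrino of 300 GeV, and the other two at 10 GeV. Then $\rho>0.996$, and by (21) neutrino exchange changes the rate by about 0.2% at most. The limit (22) is thus attained to within 2%.

In this regime the signal does not depend on the neutrino mass. Triplet production is proportional to $m_{\ell\ell}^2$, and the branching ratio into quarks to $m_{\ell\ell}^{-2}$. Scaling all neutrino masses up increases $w$ and *lowers* the rate, opposite to the behaviour found at fixed width in [5, 6].

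### 4.3 The cuts

We require all six dijet masses to exceed $\sqrt{y_cs}$, and every jet to be more than $\theta_c$ away from the beam axis. The propagator factors in (6) are nowhere smaller than their $r=0$ values. A lower bound on the accepted rate therefore follows from the $r=0$ distribution with $K=1$.

For a quark-antiquark pair, (14) gives
$$
\langle x^m\rangle=\frac1{m+1}\Big(\frac3{m+3}\Big)^2\Big(\frac4{m+4}\Big)^2\frac5{m+5}.
$$
Moments determine a distribution on $[0,1]$. Hence $x$ is distributed as $UZ$, where $U$ is uniform and $Z$ is a product of five further independent variables with densities $n\zeta^{n-1}$, $n=3,3,4,4,5$. It follows that
$$
{\rm Prob}(x<y_c)\le y_c\langle Z^{-1}\rangle=5y_c .
$$

By (6) and (13), the scaled squared masses of the $qq$ and $\bar q\bar q$ pairs have joint density $720\,xy\hat\lambda^{1/2}\le720\,xy(1-y)$. Each of them falls below $y_c$ with probability at most $60y_c^2$.

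Finally, (6) shows that an event of given shape is oriented at random. Each jet then fails the angular cut with probability $1-\cos\theta_c$. The acceptance therefore obeys
$$
{\cal A}\ge(1-20y_c-120y_c^2)(4\cos\theta_c-3). \tag{24}
$$
We take $\theta_c=10^\circ$ and $y_c=0.014$, which gives ${\cal A}>0.65$. At 1.5 TeV this puts all dijet masses above $m_t$, the cut used in [6] to remove real $W$ bosons.

### 4.4 The reach in the $W_R$ mass

We first compare with the earlier calculation. Its inputs were $\sqrt s=M_\Delta=M_R=m_N=1.5$ TeV, $\gamma=0.053$ and $P=1$. The series (17) converges at $r=1$ to about 2.2, and (15) gives $\sigma_\Delta\simeq0.19$ fb. Of this, 0.025 fb is in the $bb\bar t\bar t$ channel. The $36^\circ$ beam cut of [5] keeps roughly $\cos^436^\circ=0.43$ of the events. We thus recover the 0.01 fb at which the 1.5 TeV reach was quoted.

With the width given by (2), eqs. (16) and (23) show that at least ${\cal N}$ triplet events pass the cuts for all masses up to
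$$
M_R=\sqrt s\,\left[\,0.084\,\frac{P{\cal A}\rho f}{{\cal N}\,\delta}\,\frac{L}{{\rm fb}^{-1}}\,\frac{{\rm TeV}^2}{s}\right]^{1/6},\qquad\sqrt s=M_\Delta . \tag{25}
$$
The values are given in Table 1. By (21), neutrino exchange changes the event numbers there by less than 0.6%.

| Beams | $\sqrt s$ (TeV) | $L$ (ab$^{-1}$) | $\delta$ | $P_{1,2}$ | 30 events | 3 events | Upper limit |
|---|---|---|---|---|---|---|---|
| $e^-e^-$, ref. [5] | 1.5 | 3 | – | 0 | 1.5 | – | – |
| $e^-e^-$ | 1.5 | 3 | 0.2% | 0 | 4.2 | 6.1 | 6.6 |
| $e^-e^-$ | 1.5 | 3 | 0.2% | 0.8 | 5.1 | 7.4 | 8.0 |
| $e^-e^-$ | 3 | 5 | 0.2% | 0.8 | 8.8 | 12.9 | 13.9 |
| $\mu^\pm\mu^\pm$ | 10 | 10 | 0.1% | 0 | 20 | 30 | 32 |

*Table 1. Reach in $M_R$ (TeV) from (25), with $f=0.38$, ${\cal A}=0.65$ and $\rho=1$. The last column follows from (22) for the same peak luminosity density: above it, no choice of parameters gives three events even without cuts. The machine parameters are benchmarks, not design values.*

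The line shape alone moves the point where $\sigma_\Delta=0.19$ fb from $M_R=1.5$ TeV to about 2.8 TeV. The rest of the gain comes from using all flavours, a looser angular cut and polarization.

Because of the sixth root in (25), the reach depends weakly on the assumptions:

- Raising the dominant neutrino mass all the way to $M_R$ gives $\rho=0.52$ for $\delta=0.2\%$, and costs 10% in $M_R$.
- Three degenerate neutrinos with $w\ll1$ give $\rho=1/3$, and cost 17%.
- Discarding every event with a top quark, for which the massless approximation is poorest, leaves $7/15$ of the rate by the argument of Section 3.2. This costs 12%.
- A further factor of two lost in peak luminosity or efficiency costs 11%.

As in [5], the reach is defined by event counts at parton level, without QCD corrections. We have not recalculated the Standard Model background. At 1.5 TeV it was estimated in [6] to lie several orders of magnitude below the signal rates considered there, once the dijet masses and total energy are cut on. The three-event column is a 95% exclusion reach only if the background is negligible, which at 3 and 10 TeV is an assumption. The background can be measured by moving off the resonance.

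An observed signal would also measure the symmetry breaking scale. Since $g/M_R=\sqrt2/v_R$, eq. (16) reads
$$
\sigma_0=\frac{Ps^2K}{2^8\pi^4v_R^6},
$$
in which $g$ enters only through $K\simeq1$. With $\rho$ taken from the dilepton rates, 30 events fix $v_R$ with a statistical error of 3%. The dilepton rates also give $h_{\ell\ell}$ [10]. Eq. (1) then yields the Majorana mass $|m_{\ell\ell}|$, although neither $N$ nor $W_R$ need be produced.

## 5 Summary

We have obtained the cross section of $\ell^-\ell^-\to qq\bar q\bar q$ in the LRM for arbitrary mixings, together with the exact flavour sum rule (9). The number of events obeys the parameter-independent limit (22), which is saturated on a narrow $\Delta_R^{--}$ resonance.

If the collider can be tuned to the triplet mass, the 30-event reach at 1.5 TeV rises from $M_{W_R}=1.5$ TeV to 4.2 TeV, or 5.1 TeV with polarized beams. The three-event reach is 7.4 TeV, above the present LHC limit. At a 3 TeV collider it is about 13 TeV, well above the projected LHC sensitivity, though below that of a 100 TeV hadron collider [3]. For the same beams, no choice of neutrino or triplet parameters and no relaxation of the cuts can raise these three-event values by more than 10%.
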